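\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem{construction}[lemma]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\step}[1]{\par\vspace{3pt}\noindent{\bf #1}}

\begin{document}

\title[Robust Non-Convexity And A Contact H\'enon Map]{Robust Non-Convexity And A Contact H\'enon Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaidez and Huang proved that a $C^0$-small isotopy can make any closed orientable hypersurface in a contact manifold of dimension at least five $C^2$-robustly non-convex. We give a short and elementary proof. We write down one contactomorphism of H\'enon type, check by hand that no nearby map is a return map of a convex hypersurface, and realize it as a return map inside an arbitrarily small ball. The proof uses no invariant manifolds, invariant measures or bifurcation theory.
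\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

Following Giroux \cite{Giroux}, one calls a hypersurface in a contact manifold \emph{convex} when some contact vector field crosses it transversely at each of its points. The contact structure is translation invariant near such a hypersurface, which makes it a convenient place to cut and glue. The usefulness of this notion depends on the answer to the following question.

\begin{question}[Density] For which $k$ is every closed oriented hypersurface a $C^k$-limit of convex ones?
\end{question}

\noindent In dimension three, Giroux showed that one may take $k = \infty$. Honda-Huang \cite{HH} showed that one may take $k = 0$ in all dimensions (see also Eliashberg-Pancholi \cite{EP}). Call a closed hypersurface \emph{$C^2$-robustly non-convex} if no smooth embedding in some $C^2$-neighborhood of its inclusion has convex image. Chaidez \cite{Chaidez} found the first such hypersurfaces, in every contact manifold of dimension at least five. Chaidez-Huang \cite{CH} then proved that they are $C^0$-dense. This paper gives a new proof of their theorem, in the following form.

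\begin{theorem}[Main Result] \label{thm:main} Let $(Y,\xi)$ be a contact manifold of dimension at least five, let $\Sigma \subset Y$ be a closed hypersurface and let $U \subset Y$ be an open set that meets $\Sigma$. Then a smooth isotopy of $Y$ with compact support in $U$ carries $\Sigma$ to a $C^2$-robustly non-convex hypersurface.
\end{theorem}

\noindent Taking $U$ of small diameter makes the isotopy as $C^0$-small as desired. Orientations play no role.

The proof in \cite{CH} has four stages. Hyperbolic basic sets are shown to be Liouville by an ergodic argument. A heterodimensional cycle is then created. The cycle is made non-degenerate and placed in a proper unfolding. Finally, a deep theorem of Li-Turaev \cite{LT} supplies a robust cycle. We replace all four stages by the three propositions below. Besides calculus and the contact Hamiltonian formalism, their proofs use only Darboux's theorem and the standard neighborhood of a Legendrian knot.

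\subsection{Return Maps And Switching Families} We first state the obstruction to convexity. Write $\dim Y = 2m+3$, so that $m \ge 1$, and let $S^1 = \R/\Z$. We use coordinates $w = (x,y,z)$ on $\R^{2m+1} = \R^m \times \R^m \times \R$ and the contact forms
\[
\beta = dz - y \cdot dx \quad\text{on}\quad \R^{2m+1} \qquad\text{and}\qquad \alpha = s\,dt + \beta \quad\text{on}\quad P = S^1_t \times \R_s \times \R^{2m+1}.
\]
A \emph{contact map} on a compact set $Q \subset \R^{2m+1}$ is a smooth map $\Phi$ to $\R^{2m+1}$, defined near $Q$, such that $\Phi^*\beta = c\beta$ for a function $c > 0$. The function $c$ is its \emph{conformal factor}.

Let $C \subset \R^{2m+1}$ be a closed ball. A smooth function $H:S^1 \times C \to \R$ defines a hypersurface
\[
S_H = \{s = -H(t,w)\} \subset P
\]
and a time-dependent contact vector field $X_H$ on $C$. Suppose that the trajectories of $X_H$ starting in $Q$ at time $0$ stay in the interior of $C$ for $0 \le t \le 1$. Their time one map is then a contact map on $Q$, which we call the \emph{return map of $S_H$ on $Q$}.

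\begin{definition}[Switching Family] \label{def:switching} Let $\Phi$ be a contact map on $Q$ with conformal factor $c$. A non-empty family $\cF$ of non-empty compact subsets of $Q$ is \emph{switching} for $\Phi$ if, for every $L \in \cF$, each of the two sets
\[
\Phi(L \cap \{c < 1\}) \qquad\text{and}\qquad \Phi(L \cap \{c > 1\})
\]
contains a member of $\cF$.
\end{definition}

\begin{proposition}[Convexity Obstruction] \label{prop:obstruction} If the return map of $S_H$ on $Q$ has a switching family, then no contact vector field defined near $S_H$ is transverse to $S_H$.
\end{proposition}

\subsection{Creation Of Switching Families} Next we need a map that has a switching family robustly, and a way to place this map inside a given hypersurface.

\begin{proposition}[Robust Switching] \label{prop:switching} There are a compact set $Q \subset \R^{2m+1}$ and a contact isotopy of $\R^{2m+1}$, generated by a smooth function $G:S^1 \times \R^{2m+1} \to \R$ and with time one map $\Psi$, such that every contact map on $Q$ that is sufficiently $C^1$-close to $\Psi$ has a switching family.
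\end{proposition}

\noindent The map $\Psi$ is given by the single formula (\ref{eq:henon}), and the family consists of Legendrian disks.

\begin{proposition}[Insertion] \label{prop:insertion} Let $\Sigma$ and $U$ be as in Theorem \ref{thm:main}. Let $G:S^1 \times \R^{2m+1} \to \R$ be any smooth function and let $W \subset P$ be a bounded open set. Then there are a contact embedding $\jmath:W \to U$ and a smooth isotopy with compact support in $U$, carrying $\Sigma$ to a hypersurface $\Sigma_1$, such that
\[
\jmath^{-1}(\Sigma_1) = W \cap \{s = -G(t,w)\}.
\]
\end{proposition}

\subsection{Relation To Earlier Work} Several of the ideas used here are borrowed. Graphs of contact Hamiltonians were used by Chaidez \cite[\S 2]{Chaidez} to pass from contactomorphisms to hypersurfaces. The plan of creating a small closed characteristic and then prescribing its return map comes from Chaidez-Huang \cite[\S 4]{CH}. The inequality behind Proposition \ref{prop:obstruction} is Giroux's contact condition for a convex hypersurface \cite{Giroux}, integrated along characteristics. The proposition itself is a relative of the principle that no characteristic of a convex hypersurface runs from a negative invariant set to a positive one \cite{HH,Breen,CH}.

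On the dynamical side, Definition \ref{def:switching} is a pared-down version of the \emph{flip-flop families} of Bochi-Bonatti-D\'iaz \cite{BBD}, applied to the function $\log c$. They introduced these families to construct non-hyperbolic ergodic measures. The two expanding branches of $\Psi$ follow the pattern of a Bonatti-D\'iaz blender \cite{BD}, and we treat them through an invariant family of disks as in \cite{BBD}. Blenders in H\'enon-like maps appear in D\'iaz-Kiriki-Shinohara \cite{DKS}, and the first contact blender is due to Chaidez \cite{Chaidez}. The contributions of this paper are the observation that a switching family rules out convexity directly, and an explicit contactomorphism for which the switching property takes only a few estimates.

\begin{remark}[Scope] The paper \cite{CH} also proves results of independent interest, on the Liouville property of basic sets and on making a given cycle robust by a $C^\infty$-small perturbation. We neither use nor reprove them.
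\end{remark}

\subsection*{Outline} Propositions \ref{prop:obstruction}, \ref{prop:switching} and \ref{prop:insertion} are proved, independently of one another, in Sections \ref{sec:obstruction}, \ref{sec:henon} and \ref{sec:insertion}. Theorem \ref{thm:main} is deduced in Section \ref{subsec:proof_of_main}.

\section{Contact Hamiltonians And The Convexity Obstruction} \label{sec:obstruction}

In this section, we turn convexity into an inequality for the return map, and we show that a switching family violates it.

\subsection{Contact Hamiltonians} We recall the standard formulas \cite[\S 2.3]{Geiges}. Subscripts on $H$ denote partial derivatives. Every time-dependent contact vector field $X$ on $\R^{2m+1}$ has the form
\begin{equation} \label{eq:XH}
X_H = -H_y \cdot \partial_x + (H_x + H_z\, y) \cdot \partial_y + (H - y \cdot H_y)\,\partial_z
\end{equation}
where $H = \beta(X)$. Writing $d_w$ for the differential in the variable $w$, we have
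\begin{equation} \label{eq:identities}
\beta(X_H) = H, \qquad \iota_{X_H}d\beta = H_z\,\beta - d_wH, \qquad d_wH(X_H) = HH_z.
\end{equation}
Thus $\mathcal{L}_{X_H}\beta = H_z\beta$, and the flow $\Phi^t$ of $X_H$ satisfies
\begin{equation} \label{eq:factor}
(\Phi^t)^*\beta = c_t\,\beta \qquad\text{where}\qquad c_t(w) = \exp \int_0^t H_z(\tau,\Phi^\tau(w))\,d\tau.
\end{equation}

\subsection{The Convexity Inequality} Convexity enters the paper only through the following lemma.

\begin{lemma}[Convexity Inequality] \label{lem:inequality} Let $\Phi$ be the return map of $S_H$ on $Q$, with conformal factor $c$. If a contact vector field $V$ is transverse to $S_H$, then there is a continuous function $u:C \to \R$ with
\[
u \circ \Phi < c \cdot u \qquad\text{on } Q.
\]
\end{lemma}

\begin{proof} Let $F = s + H$. Since $S_H = \{F = 0\}$ is connected, we may assume that $dF(V) > 0$ along $S_H$, after replacing $V$ by $-V$ if needed. Consider the vector field
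\[
Z = \partial_t + X_H - (H_t + HH_z)\,\partial_s.
\]
By (\ref{eq:identities}), along $S_H$ we have $dF(Z) = 0$ and $\alpha(Z) = s + H = 0$, and also
\[
\iota_Zd\alpha = -(H_t + HH_z)\,dt - ds + H_z\,\beta - d_wH = H_z\,\alpha - dF.
\]
Let $K = \alpha(V)$. The form $\mathcal{L}_V\alpha = dK + \iota_Vd\alpha$ is a multiple of $\alpha$, so it vanishes on $Z$. Therefore
\[
dK(Z) = d\alpha(Z,V) = H_zK - dF(V) < H_zK \qquad\text{along } S_H.
\]
For $w \in Q$, the curve $\gamma(t) = (t,-H(t,\Phi^t(w)),\Phi^t(w))$ is a trajectory of $Z$ in $S_H$. By (\ref{eq:factor}), the last inequality says that $K(\gamma(t))/c_t(w)$ is strictly decreasing in $t$. Comparing $t = 0$ with $t = 1$ proves the lemma for $u(w) = K(0,-H(0,w),w)$.
\end{proof}

\begin{proof}[Proof Of Proposition \ref{prop:obstruction}] Let $\cF$ be a switching family and suppose that a transverse contact vector field exists. Take $u$ from Lemma \ref{lem:inequality}. Since $Q$ is compact, $u \circ \Phi \le cu - \eta$ on $Q$ for some constant $\eta > 0$. For $L \in \cF$, let $M(L) = \max_L u$ and choose $L' \in \cF$ with
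\[
L' \subset \Phi(L \cap \{c < 1\}) \ \text{ if } M(L) \ge 0, \qquad L' \subset \Phi(L \cap \{c > 1\}) \ \text{ if } M(L) < 0.
\]
In both cases, each point of $L'$ has the form $\Phi(w)$ with $w \in L$ and $c(w)M(L) \le M(L)$. Hence
\[
u(\Phi(w)) \le c(w)u(w) - \eta \le c(w)M(L) - \eta \le M(L) - \eta.
\]
So $M(L') \le M(L) - \eta$. Repeating this step shows that $M$ is unbounded below on $\cF$, which is impossible because $M \ge \min_Q u$.
\end{proof}

\section{A Contact H\'enon Map} \label{sec:henon}

In this section, we define the map $\Psi$ and prove Proposition \ref{prop:switching}. Vectors carry the Euclidean norm and linear maps carry the operator norm.

\subsection{The Map} Let $B \subset \R^m$ be the closed unit ball. For $j \in \{-1,0,1\}$, set
\[
p_j = (j/2,0,\dots,0) \qquad\text{and}\qquad D_j = \{x \in \R^m : |x - p_j| \le 1/5\}.
\]
These three balls are disjoint, and $|x| \le 7/10$ on each of them.

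\begin{construction}[H\'enon Map] Let $a_0 = 1/2$ and $a_{-1} = a_1 = 3/2$. Choose smooth functions $a:\R^m \to (0,\infty)$ and $b:\R^m \to \R$ such that
\[
a(x) = a_j \qquad\text{and}\qquad b(x) = 10|x - p_j|^2 - 6j \qquad\text{for $x$ near $D_j$}.
\]
Define $\Psi:\R^{2m+1} \to \R^{2m+1}$ by
\begin{equation} \label{eq:henon}
\Psi(x,y,z) = (v,\ -x,\ az + b - x \cdot v) \qquad\text{where}\qquad v = ay + z\nabla a + \nabla b.
\end{equation}
For $x \in D_j$ we simply have $v = a_jy + 20(x - p_j)$.
\end{construction}

\begin{lemma}[Generating Hamiltonian] \label{lem:hamiltonian} The map $\Psi$ is the time one map of a contact isotopy generated by a smooth function $G:S^1 \times \R^{2m+1} \to \R$.
\end{lemma}

\begin{proof} Write $(x_\theta,y_\theta) = (x\cos\theta + y\sin\theta,\ y\cos\theta - x\sin\theta)$ and consider the diffeomorphisms
\begin{align*}
T_{a,b}(x,y,z) &= (x,\ ay + z\nabla a + \nabla b,\ az + b),\\
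R_\theta(x,y,z) &= \big(x_\theta,\ y_\theta,\ z + \tfrac12(x_\theta \cdot y_\theta - x \cdot y)\big).
\end{align*}
Differentiating gives $T_{a,b}^*\beta = a\beta$. The map $R_\theta$ preserves both summands of
\[
\beta = d(z - \tfrac12\, x \cdot y) + \tfrac12(x \cdot dy - y \cdot dx).
\]
Thus $R_{\tau\pi/2} \circ T_{1 - \tau + \tau a,\,\tau b}$, for $0 \le \tau \le 1$, is a contact isotopy from the identity to $R_{\pi/2} \circ T_{a,b} = \Psi$. Reparametrize it to be stationary near both ends. Its Hamiltonian $G$ then vanishes near $t = 0$ and $t = 1$, so it is a smooth function on $S^1 \times \R^{2m+1}$.
\end{proof}

\subsection{The Switching Family} Let $\cF$ be the family of Legendrian disks
\[
L_f = \{(x,\nabla f(x),f(x)) : x \in B\}
\]
where $f:B \to \R$ is a smooth function satisfying
\begin{equation} \label{eq:family}
|f(0)| \le 8, \qquad |\nabla f| \le 1, \qquad \|\nabla^2 f\| \le 1.
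\end{equation}
The family is non-empty, since $f = 0$ is allowed. Its members lie in the compact set
\[
Q = B \times B \times [-9,9].
\]
The idea is that $\Psi$ stretches the part of $L_f$ over each $D_j$ across all of $B$, and changes the height $f(0)$ to roughly $a_jf(0) - 6j$. The contracting branch $j = 0$ keeps the height in $[-8,8]$, and so does at least one of the two expanding branches $j = \pm 1$.

\begin{lemma}[Switching] \label{lem:switching} Let $\Phi$ be a contact map on $Q$ such that $E = \Phi - \Psi$ satisfies
\[
|E| \le 1/10 \qquad\text{and}\qquad \|DE\| \le 1/10 \qquad\text{on } Q.
\]
Then $\cF$ is switching for $\Phi$.
\end{lemma}

\begin{proof} We use the subscripts $1,2,3$ for the $x$, $y$ and $z$ components of $\Phi$, $\Psi$ and $E$.

\step{Step 1: Conformal Factor.} At points of $Q$ with $x \in D_j$, we have $\partial_z\Psi = (0,0,a_j)$ and $|\Phi_2| \le |x| + 1/10 \le 1$. At such points the conformal factor is
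\[
c = (\Phi^*\beta)(\partial_z) = a_j + \partial_zE_3 - \Phi_2 \cdot \partial_zE_1,
\]
so $|c - a_j| \le 1/5$. Hence $c < 1$ over $D_0$, and $c > 1$ over $D_{-1}$ and $D_1$.

\step{Step 2: Image Disk.} Fix $f$ satisfying (\ref{eq:family}) and fix $j$. The parametrization $\sigma(x) = (x,\nabla f(x),f(x))$ of $L_f$ has $\|D\sigma\| \le \sqrt{3}$, so $\|D(E \circ \sigma)\| \le 1/5$. For $x \in D_j$ we have
\[
\Phi_1(\sigma(x)) = 20(x - p_j) + e(x) \qquad\text{where}\qquad e = a_j\nabla f + E_1 \circ \sigma.
\]
Note that $|e| \le 2$ and $\|De\| \le 2$. For $v \in B$, the map
\[
x \mapsto p_j + (v - e(x))/20
\]
is therefore a contraction of $D_j$ into its interior. Its fixed point $\chi(v)$ is the unique solution of $\Phi_1(\sigma(x)) = v$ in $D_j$. By the inverse function theorem, $\chi:B \to D_j$ is smooth and $\|D\chi\| \le 1/18$. We may now write
\[
\Phi(\sigma(\chi(v))) = (v,h(v),g(v)) \qquad\text{where}\qquad h = -\chi + E_2 \circ \sigma \circ \chi.
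\]
This map pulls $\beta$ back to zero, since $\sigma^*\beta = 0$ and $\Phi$ is contact. Thus $h = \nabla g$, and we obtain
\[
L_g \subset \Phi(L_f \cap \{x \in D_j\}), \qquad |\nabla g| \le \tfrac{7}{10} + \tfrac{1}{10} < 1, \qquad \|\nabla^2g\| \le \tfrac{1}{18}\big(1 + \tfrac15\big) < 1.
\]

\step{Step 3: Height.} It remains to choose $j$ so that $|g(0)| \le 8$. Let $x = \chi(0)$. At the point $\sigma(x)$ we have $\Phi_1 = 0$, that is, $\Psi_1 = -E_1$. So (\ref{eq:henon}) gives
\[
g(0) = a_jf(x) + 10|x - p_j|^2 - 6j + x \cdot E_1(\sigma(x)) + E_3(\sigma(x)).
\]
Since $|f(x) - f(0)| \le |x| \le 7/10$, it follows that
\[
\big|g(0) - (a_jf(0) - 6j)\big| \le \tfrac32 \cdot \tfrac{7}{10} + \tfrac{10}{25} + \tfrac{1}{10} + \tfrac{1}{10} < 2.
\]
Thus $L_g \in \cF$ whenever $|a_jf(0) - 6j| \le 6$. This always holds for $j = 0$. It holds for $j = 1$ if $0 \le f(0) \le 8$, and for $j = -1$ if $-8 \le f(0) \le 0$. By Step 1, both $\Phi(L_f \cap \{c < 1\})$ and $\Phi(L_f \cap \{c > 1\})$ therefore contain a member of $\cF$.
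\end{proof}

\noindent Lemmas \ref{lem:hamiltonian} and \ref{lem:switching} together prove Proposition \ref{prop:switching}.

\section{Insertion And Robust Non-Convexity} \label{sec:insertion}

In this section, we place the graph of an arbitrary Hamiltonian inside $\Sigma$ and then prove the main result. The Hamiltonian need not be small, because a contact dilation shrinks any bounded subset of $P$ towards the circle $S^1 \times 0$.

\subsection{Insertion Of Graphs} Let $\alpha_0 = dq_3 + q_2\,dq_1$ be the standard contact form on $\R^3$. We use two classical normal forms \cite[\S 2.5]{Geiges}.
\begin{itemize}
\item[(a)] (Darboux) Each point of $Y$ is the origin of a chart with coordinates $(q,x,y) \in \R^3 \times \R^m \times \R^m$ in which $\xi = \ker(\alpha_0 - y \cdot dx)$.
\item[(b)] (Legendrian Neighborhood) For each Legendrian knot in $(\R^3,\ker\alpha_0)$, there is an embedding $k$ of a neighborhood of $S^1 \times 0 \subset S^1_t \times \R_s \times \R_z$ into $\R^3$ that sends $S^1 \times 0$ to the knot and satisfies $k^*\alpha_0 = \mu \cdot (dz + s\,dt)$ for a nowhere zero function $\mu$.
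\end{itemize}
We will also \emph{cut off} a smooth isotopy $\rho_r$ around a compact set $A$. This means multiplying its generating vector field by a bump function equal to one near $\bigcup_{r \in [0,1]}\rho_r(A)$. The resulting isotopy has compact support and agrees with $\rho_r$ near $A$. The isotopies in this section are not required to preserve the contact structure.

\begin{proof}[Proof Of Proposition \ref{prop:insertion}] We proceed in three steps.

\step{Step 1: Flattening.} Take a chart as in (a), contained in $U$ and centered on $\Sigma$. A path of rotations makes $\Sigma$ tangent to $\{y_1 = 0\}$ at the origin. Near the origin, $\Sigma$ is then a graph $y_1 = \varphi$ over that hyperplane, and the isotopy $y_1 \mapsto y_1 - r\varphi$ flattens it. Both isotopies fix the origin, so we can cut them off around the origin within the chart. We may therefore assume that $\Sigma$ coincides with $\{y_1 = 0\}$ in a smaller chart $U_0 \subset U$.

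\step{Step 2: Coordinates Near A Circle.} For small $\epsilon > 0$, the Legendrian knot
\[
\theta \mapsto \big(\epsilon\cos\theta,\ \epsilon\sin\theta\cos\theta,\ \tfrac13\epsilon^2\sin^3\theta\big)
\]
in $\R^3 = \{x = y = 0\}$ lies in $U_0$. Take $k$ and $\mu$ as in (b) for this knot, and define
\[
\kappa(t,s,x,y,z) = \big(k(t,s,z),\ x,\ \mu(t,s,z)\,y\big).
\]
Then $\kappa^*(\alpha_0 - y \cdot dx) = \mu\alpha$. So $\kappa$ is a contact embedding of an open neighborhood $N \subset P$ of $S^1 \times 0$ into $U_0$, and
\[
\kappa^{-1}(\Sigma) = N \cap \Pi \qquad\text{where}\qquad \Pi = \{y_1 = 0\} \subset P.
\]

\step{Step 3: Rotation And Dilation.} Let $\rho_r$ be the isotopy of $P$ that first rotates the $(s,y_1)$-plane by a right angle, taking $\Pi$ to $\{s = 0\}$, and then translates $s$ by $-G(t,w)$. Thus $\rho_1(\Pi) = \{s = -G\}$. Cutting off around $\rho_1^{-1}(\overline{W})$ gives a compactly supported isotopy $\rho'_r$ of $P$ with
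\[
W \cap \rho'_1(\Pi) = W \cap \{s = -G\}.
\]
For $\lambda > 0$, the dilation
\[
\delta(t,s,x,y,z) = (t,\ \lambda^2s,\ \lambda x,\ \lambda y,\ \lambda^2z)
\]
satisfies $\delta^*\alpha = \lambda^2\alpha$ and $\delta(\Pi) = \Pi$. If $\lambda$ is small, then $N' = \delta^{-1}(N)$ contains both $W$ and the support of $\rho'$. The map $\jmath = \kappa \circ \delta:N' \to U$ is a contact embedding with $\jmath^{-1}(\Sigma) = N' \cap \Pi$. The embedding $\jmath|_W$ and the isotopy $\jmath \circ \rho'_r \circ \jmath^{-1}$, extended to $Y$ by the identity, have the required property.
\end{proof}

\subsection{Proof Of The Main Result} \label{subsec:proof_of_main} It remains to combine the three propositions.

\begin{proof}[Proof Of Theorem \ref{thm:main}] Take $Q$, $G$ and $\Psi$ from Proposition \ref{prop:switching}. Choose a closed ball $C$ whose interior contains all trajectories of $X_G$ that start in $Q$, for $0 \le t \le 1$. Choose a larger concentric closed ball $C'$ and a bounded open set $W \subset P$ containing the part of $\{s = -G\}$ over $S^1 \times C'$. Proposition \ref{prop:insertion} gives a contact embedding $\jmath:W \to U$ and an isotopy with compact support in $U$ from $\Sigma$ to a hypersurface $\Sigma_1$. We claim that $\Sigma_1$ is $C^2$-robustly non-convex.

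Let $\Sigma'$ be a smooth hypersurface that is sufficiently $C^2$-close to $\Sigma_1$. Since $\jmath^{-1}(\Sigma_1)$ contains the graph $\{s = -G\}$ over $S^1 \times C'$, the inverse function theorem shows that $\jmath^{-1}(\Sigma')$ contains a graph
\[
S_H \qquad\text{where $H:S^1 \times C \to \R$ is $C^2$-close to $G$}.
\]
By (\ref{eq:XH}), the vector field $X_H$ is $C^1$-close to $X_G$ on $S^1 \times C$. Solutions of an ordinary differential equation and of its linearization depend continuously on the vector field in the $C^1$-topology. So the return map of $S_H$ on $Q$ is defined and is $C^1$-close to $\Psi$. It has a switching family by Proposition \ref{prop:switching}, and hence no contact vector field is transverse to $S_H$ by Proposition \ref{prop:obstruction}. A contact vector field transverse to $\Sigma'$ would pull back under $\jmath$ to one transverse to $S_H$. Therefore $\Sigma'$ is not convex.
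\end{proof}

\end{document}
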